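\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}
\def\F{{\mathbb F}}\def\Sp{{\mathbb S}}\def\CP{{\mathbb{CP}}}
\def\X{{\mathcal X}}\def\Cf{{\mathcal C}}\def\D{{\mathcal D}}\def\M{{\mathbf M}}
\def\al{{_{S^1}\alpha}}
\def\pf{\noindent{\bf Proof: }}

\begin{document}
\title{The cohomotopy invariant jump formula and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The jump formula of Okonek and Teleman implies that stably homotopic perturbations of a monopole type map have the same cohomotopy invariant. We extend the formula to families and prove the converse. Over an $n$-dimensional base with torsion free cohomology, the invariant determines the stable class of the perturbation as soon as the complex index exceeds $\frac14n^2+8n$. A similar bound holds over every finite complex, and its leading term $\frac14n^2$ is optimal. The main tool is a Borsuk--Ulam theorem for stable cohomotopy classes. It also gives a linear upper bound for the stem of the Mahowald invariant.
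\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\mu$ be an $S^1$-equivariant non-linear Fredholm map over a compact base $B$, for instance the Seiberg--Witten map. Its linearization has a complex index $x\in K(B)$, of virtual rank $\iota(x)$, and a real cokernel $H$. Refining the construction of Bauer and Furuta \cite{BF}, Okonek and Teleman \cite{OT} associate an invariant $\{\mu_\kappa\}\in\alpha^*(x)$ with every perturbation $\kappa:B\to S(H)$. Their main theorem is the jump formula
\begin{equation}\label{jump}
\{\mu_{\kappa_1}\}-\{\mu_{\kappa_0}\}=d(\kappa_0,\kappa_1)\cdot\gamma(x)\ .
\end{equation}
Here $\gamma(x)$ is an equivariant Euler class, and the difference class $d(\kappa_0,\kappa_1)$ vanishes precisely when $\kappa_0$ and $\kappa_1$ are stably homotopic. The formula does not say whether the product on the right is non-zero. Three questions arise:
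\begin{enumerate}
\item Does the invariant really jump whenever $d(\kappa_0,\kappa_1)\neq0$?
\item If this requires a large index, how large must the index be?
\item What happens for families, where $H$ is a vector bundle which need not have a nowhere vanishing section?
\end{enumerate}

The existing answers concern images of these classes in simpler theories. The families wall-crossing formula of Li--Liu \cite{LL} and Baraglia--Konno \cite{BK} shows that, for $\iota(x)\geq1$, the cohomological invariants detect the {\it primary} difference class. A K-theoretic formula is also given in \cite{BK}. Baraglia \cite{Ba} proved that $\iota(x)\geq 1$ forces the cohomological Euler class of $H$ and the K-theoretic Euler class of $H\otimes\C$ to vanish. We treat the full stable cohomotopy classes. For these, no bound on $\iota(x)$ which is linear in $\dim(B)$ is sufficient.

\subsection{Summary of results}
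Let $B$ be a connected finite CW complex of dimension $n$, and let $H$ be a real vector bundle of rank $b\geq1$ on $B$, with orientation system $\Z_H$. Put $\omega^i(B;H):=[B^{-H},S^i]$, and let $e(H)\in\omega^0(B;H)$ be the cohomotopy Euler class. We denote by $\ell$ the maximum of the numbers $(p+1)r$, where $p$ is a prime and $p^r$ is the order of an element of $H^{b-1}(B;\Z_H)\oplus H^b(B;\Z_H)$. Thus $\ell=0$ when these two groups are torsion free. Admissible maps and their invariants are defined in section \ref{inv}.

\begin{thry}\label{main}
Let $\mu$ be an admissible map over $B$ with complex index $x$ and real cokernel $H$.
\begin{enumerate}
\item One has $e(H)\cdot\gamma(x)=0$, and (\ref{jump}) holds for any two sections $\kappa_0$, $\kappa_1$ of $S(H)$.
\item Suppose that
\begin{equation}\label{bound}
\iota(x)>\tfrac14n^2+8n+\ell\ .
\end{equation}
Then multiplication by $\gamma(x)$ is injective on $\omega^{-1}(B;H)$ and on $\omega^0(B;H)$. Consequently $e(H)=0$, and
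$$\{\mu_{\kappa_0}\}=\{\mu_{\kappa_1}\}\iff d(\kappa_0,\kappa_1)=0\ .$$
\item For every prime $p\geq5$ there is an example with $n=2p+2$, $H$ trivial, $\ell=0$ and $\iota(x)=\frac14(n-4)^2$, in which $d(\kappa_0,\kappa_1)\ne0$ but $\{\mu_{\kappa_0}\}=\{\mu_{\kappa_1}\}$.
\end{enumerate}
\end{thry}

The first part is an easy extension of \cite{OT}; the substance lies in the other two. Together with the prime number theorem they show that, for $\ell=0$ and bases of dimension at most $n$, {\it the least index from which on the jump formula always has a converse is asymptotic to $\frac14n^2$.}

In section \ref{sw} we deduce that the cohomotopy Seiberg--Witten invariants of a 4-manifold with $b_+\geq1$ classify the perturbations up to stable homotopy. We also obtain a cohomotopy version of Baraglia's constraint on smooth families.

Part (2) rests on a Borsuk--Ulam theorem for the group $C_p$ (Theorem \ref{BU}). This theorem has a consequence for the Mahowald invariant $R(\alpha)$ of a non-zero 2-primary class $\alpha$ in a positive stable stem $|\alpha|$:
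$$|R(\alpha)|<14\,|\alpha|\ .$$
The existence of $R(\alpha)$ is Lin's theorem \cite{Lin}. The conjecture of Bredon--L\"offler and Mahowald--Ravenel predicts $|R(\alpha)|\leq3|\alpha|$; see \cite{MR}, \cite{BG} and \cite[Conjecture 1.29]{HLSX}. Bruner \cite{Bru} proved a weakened algebraic version. To our knowledge no linear bound was known.

We do not reach the conjectured constant 3, and we do not know whether the term $\ell$ in (\ref{bound}) is necessary. The examples in part (3) are abstract admissible maps, not Seiberg--Witten maps.

The main external input is the equivariant Hopkins--Mahowald theorem of Hahn and Wilson \cite{HW}. We use it to construct a $C_p$-equivariant version of a filtration of the sphere spectrum due to Hill and Lawson \cite[Theorem 8.3]{HL}. That input of this kind should control fixed point maps was suggested by the proofs of the Segal conjecture through topological Hochschild homology; see \cite{N} and the references there.

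\section{Cohomotopy invariants for families}\label{inv}

\subsection{The groups $\alpha^*(x;H)$}
As in \cite{OT}, $\al^*_B(\cdot,\cdot)$ denotes $S^1$-equivariant stable cohomotopy over $B$. One stabilizes with complex bundles carrying the scalar action and with real bundles carrying the trivial action. Fix Hermitian bundles $E$, $F$ with $x=[E]-[F]$, and put
$$\hat\alpha^*:=\varinjlim_j\ \al_B^*\big(S(E\oplus\underline\C^j)_{+B},(F\oplus\underline\C^j\oplus H)^+_B\big)\ ,$$
with the transition maps of \cite[section 2.3]{OT}. An element $g\in K^{-1}(B)$ is represented by a map $B\to U(c)$. The induced self-map $g^+$ of $(\underline\C^c)^+_B$ defines a unit $J(g)$ of the ring $\al^0(B)$. We set
$$\alpha^*(x;H):=\hat\alpha^*\Big/\sum_g\,(J(g)-1)\hat\alpha^*\ .$$
For trivial $H$ this is the group $\alpha^{*+b}(x)$, by \cite[section 2.4]{OT}.

The maps $o_{E,F}:S(E)_{+B}\to F^+_B$ which send $S(E)$ to the zero section are compatible with the transition maps, and $\gamma(x)$ is the class of $-o_{E,F}$. A class $u\in\omega^i(B;H)$ is a stable map $B_{+B}\to H^+_B$ of degree $i$ over $B$. The smash product therefore defines $u\cdot\gamma(x)\in\alpha^i(x;H)$.

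\subsection{The jump formula}
Let $V$ be a Euclidean bundle on $B$. A continuous $S^1$-map
$$\mu:E\oplus V\to(F\oplus H\oplus V)^+_B$$
over $B$ will be called {\it admissible} if it has the following properties:
\begin{description}
\item[P1] There are $c_0,C>0$ with $\|\mu(e,v)\|>c_0$ whenever $\|(e,v)\|\geq C$.
\item[P2] $\mu(0,v)=(0,0,v)$ for all $v\in V$.
\end{description}
The finite dimensional approximations of the unperturbed maps in \cite{OT} are of this form, with $V$ and $H$ trivial. So are those of the families monopole map \cite{BK}.

Fix $0<\epsilon<c_0/2$, and let $\kappa$ be a section of $H$ of norm $\epsilon$. The map
$$(e,r,v)\mapsto\mu(re,v)+\kappa\ ,\qquad e\in S(E),\ r\in[0,C],\ v\in D_C(V)\ ,$$
has norm at least $\epsilon$ if $r\in\{0,C\}$ or $\|v\|=C$. Collapsing the complement of the open $\epsilon$-disk bundle in the target, we obtain a class $\{\mu_\kappa\}\in\alpha^{-1}(x;H)$. This is the cylinder construction of \cite{OT}.

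For two such sections, let $(\kappa_s)_{s\in[0,1]}$ be the path which runs linearly from $\kappa_0$ to $0$ and then to $\kappa_1$. Regarded as a loop in $D_\epsilon(H)/_BS_\epsilon(H)$, it defines $d(\kappa_0,\kappa_1)\in\omega^{-1}(B;H)$.

\begin{pr}\label{formula}
One has $e(H)\cdot\gamma(x)=0$, and formula (\ref{jump}) holds.
\end{pr}
\pf Collapse the target as above. The maps $(e,v)\mapsto\mu(re,v)$, $r\in[0,C]$, form a null-homotopy of $o_{E,F}\wedge e(H)\wedge{\rm id}_{V^+}$. This proves the first statement.

For the second, consider the maps $(e,v)\mapsto\mu(re,v)+\kappa_s$, parameterized by $(r,s)\in[0,C]\times[0,1]$. They are trivial at the four corners and on the side $r=C$. The sides $s=0$ and $s=1$ represent $\{\mu_{\kappa_0}\}$ and $\{\mu_{\kappa_1}\}$. By {\bf P2} the side $r=0$ represents $d(\kappa_0,\kappa_1)\cdot o_{E,F}$. Hence $\{\mu_{\kappa_0}\}=d(\kappa_0,\kappa_1)\cdot o_{E,F}+\{\mu_{\kappa_1}\}$.
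\qed

\subsection{The annihilator of $\gamma(x)$}

\begin{lm}\label{ann}
Let $u\in\omega^i(B;H)$ satisfy $u\cdot\gamma(x)=0$, and put $d:=\iota(x)-\lceil n/2\rceil$.
\begin{enumerate}
\item There are complex bundles $E'$, $F'$ with ${\rm rk}(E')-{\rm rk}(F')=d$, and a class $f\in\al^i_B((E')^+_B,(F'\oplus H)^+_B)$, whose restriction to the fixed point sets is $u$.
\item If $d\geq1$, the Hurewicz image $\bar u\in H^{b+i}(B;\Z_H)$ of $u$ vanishes.
\end{enumerate}
\end{lm}
\pf 1. After adding a trivial bundle to $E$ and $F$, we have a relation
$$u\cdot o_{E,F}=\sum_\nu(J(g_\nu)-1)\varphi_\nu\quad\hbox{in }\ \al^i_B(S(E)_{+B},(F\oplus H)^+_B)\ .$$
Put $c:=\lceil n/2\rceil$. The inclusion $U(c)\to U$ is $2c$-connected, so each $g_\nu$ is represented by a map $B\to U(c)$. The zero section $a:B_{+B}\to(\underline\C^c)^+_B$ satisfies $g_\nu^+\circ a=a$. In other words, $(J(g_\nu)-1)a=0$.

Smashing the relation with $a$ gives $u\cdot o_{E',F'}=0$, where $E':=E$ and $F':=F\oplus\underline\C^c$. Now $u\cdot o_{E',F'}$ is the pull-back to $S(E')_{+B}$ of the product of $u$ with the zero section of $F'$. By the cofiber sequence $S(E')_{+B}\to B_{+B}\to(E')^+_B$, this product extends to a class $f$ on $(E')^+_B$. Its fixed point part is $u$.

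2. We follow \cite[section 3]{Ba}. Absorb the complex stabilizing bundle of a representative of $f$ into $E'$ and $F'$. In Borel cohomology, $f$ pulls back the Thom class to a multiple of the Thom class, with a coefficient $\phi\in H^*(B;\Z_H)[t]$. Restriction to the fixed point sets gives
$$\bar u\,e_{S^1}(F')=\phi\,e_{S^1}(E')\ .$$
The two Euler classes are monic polynomials in $t$, of degrees ${\rm rk}(F')<{\rm rk}(E')$. Hence $\phi=0$ and $\bar u=0$.
\qed

\section{A Borsuk--Ulam theorem for stable cohomotopy classes}

\subsection{The statement}
In this section $p$ is a prime, $q:=2p-3$, $G:=C_p\subset S^1$, and $\lambda$ is the standard representation of $G$ on $\C$. We work with genuine $G$-spectra, and all spectra are localized at $p$. The sphere spectrum is denoted by $\Sp$, and the geometric fixed point functor by $\Phi$. This functor preserves smash products and homotopy colimits, and $\Phi\Sigma^\infty Y=\Sigma^\infty Y^G$. Smash products over rings are derived.

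\begin{thry}\label{BU}
Let $m,d\geq0$ and $k\geq1$ be integers, and put
$$w:=\lceil pm/q\rceil\ ,\qquad N:=pw+(p+1)k\ .$$
Let $T$ be a $G$-spectrum with a finite filtration whose quotients are spheres $S^{j+d\lambda}$, where $j\leq m$ and $j+2d\geq2N-1$. Then, for every $G$-map $f:T\to\Sp$, the class $\Phi f\in[\Phi T,\Sp]$ is divisible by $p^k$.
\end{thry}

We will construct a map $\Sp\to R$ to a $G$-spectrum with no homotopy above degree $2N-2$. This boundedness forces $\Phi f$ to vanish in $\Phi R$ (Proposition \ref{dies}). On the other hand, only multiples of $p^k$ vanish in $\Phi R$ (Proposition \ref{div}).

\subsection{The Hahn--Wilson Thom spectrum}
The space $\X:=\Omega^\lambda S^{\lambda+1}$ is $G$-connected. The classifying space $BGL_1(\Sp)$ is an infinite loop $G$-space whose transfer is the norm $N_e^G$ of \cite{HHR}; see \cite[section 4]{HW}. Let $\xi:\X\to BGL_1(\Sp)$ be the $\lambda$-fold loop map determined by the unit $1-p\in\pi_0^G\Sp$.

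\begin{thry}[Hahn--Wilson \cite{HW}]\label{HW}
The Thom spectrum $\M$ of $\xi$ is the Eilenberg--MacLane spectrum of the constant Mackey functor $\underline{\F}_p$.
\end{thry}

In particular $\pi_0\Phi\M=\F_p$. The spectrum $\Phi\M$ is the Thom spectrum of the fibration $\Phi\xi$ over $\X^G$. Using the Thom diagonal, a stable map $z:\X^G_+\to S^i$ therefore defines a cap product
$$z\cap\ :\Phi\M\to\Phi\M\wedge\X^G_+\to\Sigma^i\Phi\M\ .$$
The proof of the next lemma follows the analysis of $\X^G$ in \cite{HW}.

\begin{lm}\label{cap}
For every $i\geq0$ there is a stable map $z:\X^G_+\to S^i$ for which $z\cap\ :\pi_i\Phi\M\to\pi_0\Phi\M$ is bijective.
\end{lm}
\pf The 1-skeleton of $S^\lambda$ is the cofiber of $G_+\to S^0$, and the quotient by this skeleton is $G_+\wedge S^2$. Restricting equivariant maps to the 1-skeleton gives a fibration
$$\Omega^2S^3\stackrel{\tau}{\longrightarrow}\X^G\stackrel{\pi}{\longrightarrow}Z:={\rm hofib}(S^1\to S^3)\simeq S^1\times\Omega S^3\ .$$
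The map $\tau$ is composition with $S^\lambda\to G_+\wedge S^2$, the Pontryagin--Thom collapse of a free orbit in $\lambda$. This construction is natural for $\lambda$-fold loop maps, and on an infinite loop $G$-space it is the transfer. Hence $\tau^*\xi$ is the norm of the underlying fibration of $\xi$. Since $\Phi N_e^G\simeq{\rm id}$ \cite{HHR}, the fibration $\tau^*\Phi\xi$ is this underlying fibration. Its Thom spectrum is $H\F_p$.

Let $U:\Phi\M\to H\F_p$ be the zeroth Postnikov section. It preserves the unit, and $Z$ is connected. So $U$ restricts to an equivalence on the Thom spectrum of every fiber of $\pi$. Taking the homotopy colimit over $Z$, we see that
$$\Phi\M\longrightarrow\Phi\M\wedge\X^G_+\stackrel{U\wedge\pi}{\longrightarrow}H\F_p\wedge Z_+$$
is an equivalence. The James splitting gives $\Sigma^\infty Z_+\simeq\bigvee_{i\geq0}S^i$. Let $z$ be $\pi$ followed by the projection on $S^i$.
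\qed

\subsection{A bounded approximation of the sphere spectrum}
Let $\Cf$ be the $G$-monoid of pairs $(t,c)$, where $t\geq0$ and $c$ is a finite subset of $\lambda\times(0,t)$. The product is juxtaposition. Write $\Cf_r$ for the subspace of configurations with $r$ points.

The monoid $\Cf$ is a model for the free $E_{\lambda+1}$-space on one point. By the equivariant approximation theorem \cite[section 1]{GM}, the map $\Cf\to\Omega^{\lambda+1}S^{\lambda+1}=\Omega\X$ is a group completion, both on underlying spaces and on fixed points. Thus $B\Cf\simeq\X$.

Put $A:=\Sigma^\infty\Cf_+=\bigvee_rA_r$, where $A_r:=\Sigma^\infty(\Cf_r)_+$. We use three maps of associative rings $A\to\Sp$:
\begin{itemize}
\item the projection $\varepsilon_0$ on $A_0$,
\item the map $\varepsilon_1$ induced by $\Cf\to *$,
\item the map $\chi$ induced by $\Cf\to\Omega\X\stackrel{\Omega\xi}{\longrightarrow}GL_1(\Sp)$.
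\end{itemize}
For a ring map $\phi:A\to\Sp$, let $\Sp_\phi$ be the corresponding $A$-module. The bar construction for $B\Cf$ gives the usual description of the Thom spectrum:
$$\M\simeq\Sp_\chi\wedge_A\Sp_{\varepsilon_1}\ .$$

The ring $A$ is the free $E_{\lambda+1}$-ring on the class $y\in\pi_0^GA$ of one point. Hence $y\mapsto y+1$ defines an automorphism $\theta$ of $A$, with inverse $y\mapsto y-1$. This substitution is familiar from proofs of stable splittings; compare \cite{Co}. The maps $\varepsilon_0$ and $\varepsilon_1$ are the $E_{\lambda+1}$-maps which send $y$ to $0$ and to $1$ respectively. Therefore $\varepsilon_0\theta\simeq\varepsilon_1$.

The summands $A_{>r}:=\bigvee_{s>r}A_s$ are ideals. We define
$$R:=\Sp_\chi\wedge_A\theta^*(A/A_{>N})\ .$$
The ring $A$ acts on $A_{>r-1}/A_{>r}=A_r$ through $\varepsilon_0$, so it acts on $\theta^*A_r$ through $\varepsilon_1$. It follows that $R$ has a finite filtration with quotients
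\begin{equation}\label{gr}
\M\wedge(\Cf_r)_+\ ,\qquad 0\leq r\leq N\ .
\end{equation}
Put $\varepsilon:=\chi\theta^{-1}$. Then $R\simeq\Sp_\varepsilon\wedge_A(A/A_{>N})$ and $\M\simeq\Sp_\varepsilon\wedge_A\Sp_{\varepsilon_0}$. We obtain a cofiber sequence
\begin{equation}\label{cof}
\Sp_\varepsilon\wedge_AA_{>N}\longrightarrow\Sp\stackrel{1}{\longrightarrow}R
\end{equation}
and a map $R\to\M$ which sends $1$ to the unit.

\begin{lm}\label{bdd}
One has $\pi_i^G(S^{L\lambda}\wedge R)=0$ for $L\geq0$ and $i\geq2L+2N-1$.
\end{lm}
\pf The $G$-complex $S^{L\lambda}$ has dimension $2L$. So it suffices to show that the spectra (\ref{gr}) have no underlying and no $G$-equivariant homotopy above degree $2N-2$.

Replace $\Cf_r$ by the equivalent smooth $G$-manifold $Y$ of $r$-point subsets of $\lambda\oplus\R$. By Lemma \ref{conf}, $H_i(Y;\F_p)=0$ for $i>2N-2$. This is the underlying statement. The group $\pi_i^G(\M\wedge Y_+)$ is the homology of the complex of $G$-invariant mod $p$ cellular chains of $Y$, so it equals
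$$H_i(Y^G;\F_p)\oplus H_i(Y/G,Y^G;\F_p)\ .$$
By the Smith inequalities \cite[Chapter III]{Bre}, its dimension is at most $\sum_{j\geq i}\dim H_j(Y;\F_p)$.
\qed

\begin{pr}\label{dies}
For $f$ as in Theorem \ref{BU}, the composition $1\circ\Phi f:\Phi T\to\Phi R$ vanishes.
\end{pr}
\pf {\it Step 1. A periodicity class.} This step is a form of James periodicity. The reduced K-group of the lens space $S(N\lambda)/G$ is finite. So there is $K\geq\max(d,N)$ for which the $G$-bundles with fibers $\R^{2K}$ and $K\lambda$ over $S(N\lambda)$ are isomorphic. An isomorphism gives a map from $S^{2K}$ to the last term of the cofiber sequence
$$S^{(K-N)\lambda}\longrightarrow S^{K\lambda}\longrightarrow{\rm Map}(S(N\lambda)_+,S^{K\lambda})\ .$$
Smash this map with $1:\Sp\to R$. By Lemma \ref{bdd}, $\pi^G_{2K-1}(S^{(K-N)\lambda}\wedge R)=0$. The result therefore lifts to a $G$-map
$$\tilde\beta:S^{2K}\to S^{K\lambda}\wedge R\ ,$$
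whose underlying map is $\pm1$. Put $\beta:=\Phi\tilde\beta\in\pi_{2K}\Phi R$.

The image of $\beta$ in $\pi_{2K}\Phi\M$ is non-zero. Indeed, $\tilde\beta$ induces an $\M$-linear map $\Sigma^{2K}\M\to S^{K\lambda}\wedge\M$ which is an underlying equivalence. It is then an equivalence on Tate spectra. So $\beta$ maps to a unit of the non-zero ring $\pi_*\M^{tG}=\hat H^{-*}(G;\F_p)$.

{\it Step 2. The class $\beta$ annihilates $\Phi f$.} For each filtration quotient of $T$, Lemma \ref{bdd} gives
$$[S^{2K+j+d\lambda},S^{K\lambda}\wedge R]^G=\pi^G_{2K+j}(S^{(K-d)\lambda}\wedge R)=0\ ,$$
because $j+2d\geq2N-1$. Hence $f\wedge\tilde\beta=0$. Applying $\Phi$, we get $\beta\circ\Sigma^{2K}\Phi f=0$.

{\it Step 3. Cancelling $\beta$.} Put $\Lambda:=\Cf^G$, so that $\Phi A=\Sigma^\infty\Lambda_+$ and $B\Lambda\simeq\X^G$. For a left $\Phi A$-module $P$, the spectrum $\Sp_\chi\wedge_{\Phi A}P$ is the realization of a simplicial spectrum with terms $\Lambda^s_+\wedge P$. The diagonals of the spaces $\Lambda^s$ give a map
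$$\Sp_\chi\wedge_{\Phi A}P\longrightarrow(\Sp_\chi\wedge_{\Phi A}P)\wedge B\Lambda_+\ .$$
It is natural in $P$, and for $P=\Sp_{\varepsilon_1}$ it is the Thom diagonal. So the class $z$ of Lemma \ref{cap}, for $i=2K$, defines a map $z\cap\ :\Phi R\to\Sigma^{2K}\Phi R$ which covers the cap product on $\Phi\M$.

By (\ref{cof}) the $\Z_{(p)}$-module $\pi_0\Phi R$ is generated by $1$. Write $z\cap\beta=c\cdot1$. By Step 1 and Lemma \ref{cap}, this element is non-zero in $\pi_0\Phi\M=\F_p$, so $c$ is a unit. Composing the identity of Step 2 with $z\cap$ gives $c\,(1\circ\Phi f)=0$.
\qed

\subsection{Divisibility}

\begin{pr}\label{div}
Let $X$ be a finite spectrum with cells of dimension at most $m$. If $u:X\to\Sp$ becomes zero in $\Phi R$, then $u$ is divisible by $p^k$.
\end{pr}
\pf An invariant configuration consists of $i$ points on the axis and $j$ free orbits, so it has $i+pj$ points. This gives an equivalence of monoids $\Lambda\to\N\times\D$, where $\D=\coprod_j\D_j$ is the monoid of finite subsets of the manifolds $((\lambda\setminus0)/G)\times(0,t)$. We replace $\Lambda$ by $\N\times\D$.

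Let $y_0$ be the generator of $\N$, which is strictly central, and fix $y_1\in\D_1$. Let $a_0,a_1\in\Z_{(p)}$ be their images under $\Phi\varepsilon$. Since
$$\F_p=\pi_0\Phi\M=\pi_0(\Sp_\varepsilon\wedge_{\Phi A}\Sp_{\varepsilon_0})=\Z_{(p)}/(a_0,a_1)\ ,$$
both $a_0$ and $a_1$ are divisible by $p$. For a left $\Lambda$-space $Y$ we write $\langle Y\rangle:=\Sp_\varepsilon\wedge_{\Phi A}\Sigma^\infty Y_+$. In particular $\langle\Lambda\rangle=\Sp$.

Put $h:=k+1$ and $L:=\Lambda_{i\geq h}\cup\Lambda_{j\geq w+h}$. Configurations outside $L$ have at most $k+p(w+k)=N$ points. By (\ref{cof}), the map $u$ therefore lifts to $\langle L\rangle$.

Let $P(s,v)$ be the double mapping cylinder of the right multiplications
$$\Lambda\stackrel{y_1^s}{\longleftarrow}\Lambda_{j\geq v}\stackrel{y_0^s}{\longrightarrow}\Lambda_{j\geq v}\ .$$
It is a left $\Lambda$-space. Right multiplication by $y_0^s$, $y_0^sy_1^s$, $y_1^s$ on the three terms defines a $\Lambda$-map $P(s,v)\to\Lambda$.

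For $(s,v)=(h,w)$ these three maps land in the terms of the diagram
$$\Lambda_{i\geq h}\longleftarrow\Lambda_{i\geq h,\,j\geq w+h}\longrightarrow\Lambda_{j\geq w+h}\ ,$$
whose homotopy pushout is $L$. The first map is a homeomorphism. The other two have $m$-connected stable cofibers by Lemma \ref{conf}, since $qw/p\geq m$. The functor $\Sp_\varepsilon\wedge_{\Phi A}(\cdot)$ preserves connectivity, so the cofiber of $\langle P(h,w)\rangle\to\langle L\rangle$ is $m$-connected. Hence $u$ lifts to $\langle P(h,w)\rangle$. In particular it factors through
$$\langle P(k+1,0)\rangle\longrightarrow\langle P(k,0)\rangle\longrightarrow\Sp\ ,$$
where the first arrow is given by $y_0$, $y_0y_1$, $y_1$ on the three terms.

Each spectrum $\langle P(s,0)\rangle$ has two 0-cells and one 1-cell. The second arrow has degrees $a_0^k$ and $a_1^k$ on the 0-cells. So its composition with $\Sp\to\Sp/p^k$ factors through the 1-cell, by an element of $\pi_1(\Sp/p^k)$. This group is killed by $p$, and the first arrow has degree $a_0a_1$ on the 1-cell. Thus $u$ becomes zero in $\Sp/p^k$.
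\qed

Propositions \ref{dies} and \ref{div} prove Theorem \ref{BU}.

\subsection{A linear bound for the Mahowald invariant}
Suppose $m\geq q$, and let $N_0$ be the value of $N$ for $k=\lfloor m/q\rfloor$. Since $p=(q+3)/2$, we have
$$N_0\leq\frac{(p^2+p+1)m+p(q-1)}{q}=m\Big(\frac q4+2+\frac{19}{4q}\Big)+\frac{(q+3)(q-1)}{2q}\ .$$
The right hand side equals $7m$ for $q=1$. It is at most $m(\frac q4+5)$ for $3\leq q\leq m$. In all cases
\begin{equation}\label{est}
N_0\leq\tfrac14m^2+7m\qquad\hbox{and}\qquad2N_0\leq(p+12)m\ .
\end{equation}

\begin{co}
Let $m>0$ and $0\neq\alpha\in\pi_m(\Sp)$. If $\alpha=\Phi f$ for a $G$-map $f:S^{m+d\lambda}\to\Sp$ with $d\geq 0$, then $m+2d\leq(p+12)m-2$. For $p=2$ one has $|R(\alpha)|<14m$.
\end{co}
\pf By Lemma \ref{exp} we have $m\geq q$, and $\alpha$ is not divisible by $p^{\lfloor m/q\rfloor}$. Theorem \ref{BU} gives $m+2d\leq2N_0-2$, and we apply (\ref{est}).

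For $p=2$, let $\sigma$ be the sign representation. By \cite{BG}, $|R(\alpha)|-m$ is the largest $r$ for which $\alpha$ is the fixed point map of a $G$-map $S^{m+r\sigma}\to\Sp$. Since $\lambda=2\sigma$, the first statement applies with $d=\lfloor r/2\rfloor$.
\qed

\section{The converse of the jump formula}

\subsection{The injectivity theorem}
The following result, together with Proposition \ref{formula}, proves parts (1) and (2) of Theorem \ref{main}.

\begin{thry}\label{inj}
Suppose that (\ref{bound}) holds. Then $\cdot\,\gamma(x):\omega^i(B;H)\to\alpha^i(x;H)$ is injective for $i\in\{-1,0\}$.
\end{thry}
\pf Put $X:=\Sigma^{-i}B^{-H}$ and $m:=n-b-i\leq n$. Then $\omega^i(B;H)=[X,\Sp]$, and the cells of $X$ have dimensions $j$ with $m-n\leq j\leq m$. We may assume $m\geq0$, since otherwise the group vanishes.

Let $u\cdot\gamma(x)=0$. The integer $d$ of Lemma \ref{ann} satisfies $d>\frac14n^2+7n+\ell$, so $\bar u=0$. Restricted to $C_p$, the class $f$ of that lemma is a map
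$$f:T:=\Sigma^{-i}B^{E'-F'-H}\longrightarrow\Sp\qquad\hbox{with}\quad\Phi f=u\ .$$
The cells of $B$ define a filtration of $T$ with quotients $S^{j+d\lambda}$.

It suffices to show that $u$ vanishes at each prime $p$. If $2p-3>m$, this follows from $\bar u=0$ and Lemma \ref{exp}. Otherwise put $e:=\lfloor m/(2p-3)\rfloor$, and let $p^r$ be the exponent of the $p$-torsion of $H^0(X;\Z)=H^{b+i}(B;\Z_H)$. Take $k:=e+r$ in Theorem \ref{BU}. By (\ref{est}) we have $N\leq\frac14m^2+7m+\ell$. Therefore
$$j+2d\geq(m-n)+\tfrac12n^2+14n+2\ell\geq\tfrac12m^2+14m+2\ell\geq2N\ .$$
So $u=p^{e+r}v$ for some $v\in[X,\Sp]_{(p)}$. Since $\bar u=0$, the Hurewicz image of $v$ is torsion, and that of $p^rv$ vanishes. Lemma \ref{exp} now gives $u=p^e(p^rv)=0$.
\qed

\subsection{Optimality of the leading term}
Fix a prime $p\geq5$. Stable groups in this section are localized at $p$. Let ${\rm in}:\Sp\to\Sp/p$ and ${\rm pr}:\Sp/p\to S^1$ be the canonical maps, put $\delta:={\rm in}\circ{\rm pr}$, and let $v$ be the Adams self-map of $\Sp/p$, of degree $2p-2$. We use two classical facts.
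\begin{itemize}
\item In the range $0<s<2p(p-1)-2$, the group $\pi_s\Sp$ vanishes unless $s=2i(p-1)-1$. In that case it has order $p$ and is generated by $\alpha_i={\rm pr}\circ v^i\circ{\rm in}$. The class $\alpha_1$ is detected by $P^1$, and it comes from an element of order $p$ in $\pi_{2p}(S^3)$. See \cite{Ra}.
\item One has $v^2\delta-2v\delta v+\delta v^2=0$ \cite{Y}.
\end{itemize}
By the second fact, the maps ${\rm pr}\circ v^a\delta v^{i+1-a}$, $0\leq a\leq i+1$, form an arithmetic progression. Its first term is zero, so
\begin{equation}\label{toda}
(i+1)\,\alpha_i\circ({\rm pr}\circ v)=i\,\alpha_{i+1}\circ{\rm pr}\ .
\end{equation}

Extend $\alpha_1:S^{2p}\to S^3$ over the Moore space $S^{2p}\cup_pe^{2p+1}$. Stably the extension is unique, so it is ${\rm pr}\circ v$. Let
$$B:=S^3\cup e^{2p+1}\cup e^{2p+2}$$
be its mapping cone. Take $H:=\underline\R^6$, $E:=\underline\C^d$ and $F=V=0$. Then $\ell=0$, and $\mu(e):=\|e\|^2h_0$ is admissible for any fixed $h_0\in\R^6\setminus\{0\}$. Let $\kappa_0:B\to S^5$ be constant. Let $\kappa_1$ be the collapse $B\to S^{2p+2}$ followed by the double suspension of $\alpha_1$.

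\begin{pr}
One has $d(\kappa_0,\kappa_1)\neq0$. If $1\leq d\leq(p-1)^2$, then $\{\mu_{\kappa_0}\}=\{\mu_{\kappa_1}\}$.
\end{pr}
\pf Put $X:=\Sigma^{-5}\Sigma^\infty B$. Its cells have dimensions $-2$, $2p-4$, $2p-3$, and there is a cofiber sequence
\begin{equation}\label{X}
S^{-2}\longrightarrow X\longrightarrow\Sigma^{2p-4}\Sp/p\stackrel{{\rm pr}\circ v}{\longrightarrow}S^{-1}\ .
\end{equation}
Up to sign, the difference class is the map $u:X\to S^{2p-3}\stackrel{\alpha_1}{\to}\Sp$. It comes from the non-zero element $\alpha_1\circ{\rm pr}$ of $[\Sigma^{2p-4}\Sp/p,\Sp]$. Since $\pi_{-1}\Sp=0$, we get $u\neq0$. The class $u$ has order $p$, so it remains to prove $u\cdot\gamma(x)=0$ at $p$.

Let $Y$ be the Spanier--Whitehead dual of the Thom spectrum
$$\CP_{1-p}^{d-1}=(\CP^{d+p-2})^{-(p-1){\mathcal O}(1)}\ .$$
Dividing by the free circle action identifies the term $j=p-1$ of the system defining $\hat\alpha^{-1}$ with $[\Sigma^{-5}B_+,Y]$. Multiplication by $-\gamma(x)$ becomes composition with the map $o:\Sp\to Y$ dual to $\CP^{d-1}_{1-p}\to\CP^{d-1}_+\to S^0$. We will show that $o\circ u=0$.

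The spectrum $Y$ has one cell in each even dimension from $2-2d$ to $2p-2$. Let $Y'$ be its $(-2)$-skeleton. Then $o$ maps to the inclusion of the bottom cell of $Y/Y'$, which is the dual of $\CP^0_{1-p}$. In the cohomology of $\CP^0_{1-p}$ we have $P^1t^{1-p}=(1-p)t^0\neq0$. Hence $\alpha_1$ dies on the bottom cell of $Y/Y'$. So $o\circ\alpha_1$ comes from the finite group $\pi_{2p-3}Y'$, and $o\circ u$ comes from a torsion element of $[X,Y']$. It suffices to show that $[X,Y']$ is torsion free.

Consider the groups $[X,S^{-2j}]$ for $1\leq j\leq d-1$. They involve the stems $2j-2$, $2j+2p-4$ and $2j+2p-3$, which are all at most $2p(p-1)-3$.

For $j=1$ only the 0-stem contributes, so $[X,S^{-2}]$ is torsion free. For $j\geq2$ only the third stem can contribute, and only when $j=i(p-1)$ with $1\leq i\leq p-2$. In that case the group is generated by the image of $\alpha_{i+1}\circ{\rm pr}$. This image vanishes by (\ref{toda}) and (\ref{X}). Thus $[X,S^{-2j}]=0$ for $2\leq j\leq d-1$, and $[X,Y']$ embeds in $[X,S^{-2}]$.
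\qed

Taking $d=(p-1)^2$ and $n=2p+2$ proves part (3) of Theorem \ref{main}.

\subsection{Applications to the Seiberg--Witten map}\label{sw}
Let $M$ be a closed connected oriented 4-manifold with $b_+\geq1$, endowed with a $Spin^c$-structure. The base $B$ is the Picard torus, of dimension $b_1$, and $\iota(x)=\frac18(c_1^2-\sigma(M))$. Let $\{sw_\kappa\}\in\alpha^{b_+-1}(x)$ be the invariant which \cite{OT} associates with a map $\kappa:B\to S^{b_+-1}$.

\begin{co}
Suppose that $\frac18(c_1^2-\sigma(M))>\frac14b_1^2+8b_1$. Then $\{sw_{\kappa_0}\}=\{sw_{\kappa_1}\}$ if and only if $\kappa_0$ and $\kappa_1$ are stably homotopic.
\end{co}
\pf These invariants satisfy (\ref{jump}) by \cite[section 4.2]{OT}. Apply Theorem \ref{inj} with $\ell=0$.
\qed

Since $b_+\geq1$, the number $c_1^2$ is unbounded above on the set of $Spin^c$-structures. Identify the various Picard tori by translations. It follows that {\it two perturbations have the same cohomotopy invariants for all $Spin^c$-structures if and only if they are stably homotopic.}

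For example, let $b_1=b_+=3$, let $\kappa_0$ be constant, and let $\kappa_1$ be a degree one map $T^3\to S^3$ followed by the Hopf map. The primary difference class vanishes, so the full classical invariants of $\kappa_0$ and $\kappa_1$ agree. The top cell of $T^3$ splits off stably, so $\kappa_1$ is stably essential. The cohomotopy invariants therefore differ whenever $\iota(x)\geq27$.

\begin{co}
Consider a smooth $Spin^c$-family of closed 4-manifolds with $b_1=0$ and $b_+\geq1$ over a compact connected $n$-manifold. Let $H^+$ be the bundle of self-dual harmonic forms. Suppose that $\frac18(c_1^2-\sigma)>\frac14n^2+8n+\ell$. Then the stable cohomotopy Euler class of $H^+$ vanishes. If moreover $n<2b_+-2$, then $H^+$ has a nowhere vanishing section.
\end{co}
\pf A finite dimensional approximation of the families monopole map is admissible, with $H=H^+$ and $\iota(x)=\frac18(c_1^2-\sigma)$; see \cite{BK} and \cite[section 2]{Ba}. So Theorem \ref{main} gives $e(H^+)=0$. For $n<2b_+-2$ this class is the only obstruction to a nowhere vanishing section \cite[Part II]{CJ}.
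\qed

\section{Appendix}
We keep the notation $q=2p-3$, and use homology with coefficients in $\F_p$.

\subsection{Homology of configuration spaces}
Let $C_j(Y)$ be the space of $j$-point subsets of a manifold $Y$. Then $\D_j\simeq C_j(S^1\times\R^2)$, and right multiplication by $y_1$ is the usual stabilization map.

\begin{lm}\label{conf}
\begin{enumerate}
\item $H_i(C_j(\R^3))=0$ for $j\geq1$ and $i>2j-2$.
\item The cofiber of $y_1:\D_j\to\D_{j+1}$ has no reduced homology in degrees $i\leq qj/p$.
\end{enumerate}
\end{lm}
\pf By \cite{BCT} there are isomorphisms of bigraded vector spaces
$$\bigoplus_jH_*(C_j(\R^3))\cong H_*(\Omega^3S^5)\ ,\qquad\bigoplus_jH_*(\D_j)\cong H_*(\Omega^3S^5)\otimes H_*(\Omega^2S^5)\ .$$
Here $j$ corresponds to the Snaith weight, and the degree of a class of weight $j$ on the right is lowered by $2j$. We use these lowered degrees.

By \cite[Part III]{CLM}, each factor has a basis of monomials in generators obtained from the fundamental class by Dyer--Lashof operations and Bocksteins. The fundamental classes have weight 1. The first one, $y$, has degree 0 and is polynomial. The second one, $y'$, has degree 1 and is exterior for odd $p$.

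In the first factor, an operation takes weight $j$ and degree $i$ to weight $pj$ and degree at most $pi+2(p-1)$. This proves (1) by induction.

In both factors the generators of weight $p$ have degree at least $q$. Each further operation, with or without Bockstein, multiplies the weight by $p$ and the degree by at least $p$. So every generator other than $y$ and $y'$ has degree at least $q/p$ times its weight. For $p=2$ this holds for $y'$ as well.

The stabilization map is injective in homology \cite{McD}. Hence the homology of its cofiber has the same graded dimension as the span of the monomials of weight $j+1$ which do not contain $y$. Every such monomial has degree greater than $qj/p$.
\qed

\subsection{The kernel of the Hurewicz morphism}
The following is a weak form of a known consequence of Adams' vanishing theorem; see \cite{Ma} for sharper bounds.

\begin{lm}\label{exp}
Let $X$ be a finite spectrum with cells of dimension at most $m$, where $m\geq0$. Then the kernel of $[X,\Sp]_{(p)}\to H^0(X;\Z_{(p)})$ is killed by $p^{\lfloor m/q\rfloor}$.
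\end{lm}
\pf Let $I$ be the fiber of $\Sp_{(p)}\to H\Z_{(p)}$. The kernel is a quotient of the finite $p$-group $\pi_0(DX\wedge I)$. The cohomology of $I$ starts in degree $q$, and it is free over the exterior algebra ${\mathcal E}$ on the Bockstein. So $H^*(DX\wedge I)$ is ${\mathcal E}$-free and vanishes below degree $q-m$.

The Steenrod algebra agrees with ${\mathcal E}$ in degrees at most $q$. Consider an ${\mathcal E}$-free module over the Steenrod algebra which vanishes below degree $a$. The kernel of its minimal free cover is again ${\mathcal E}$-free, and it vanishes below degree $a+q+1$. By induction, the Adams spectral sequence of $DX\wedge I$ has $E_2^{s,t}=0$ for $t<q-m+(q+1)s$. In stem 0 only the filtrations $s<\lfloor m/q\rfloor$ remain. Multiplication by $p$ raises the Adams filtration, and the claim follows.
\qed

\end{document}
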